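\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}

\title{On the Variational Character of Dynamical Mean-Field Theory: A Reflection Positivity Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the grand potential given by dynamical mean-field theory (DMFT) is an upper bound on the exact one. The usual derivations of DMFT only assert that a certain functional is stationary, and give no sign to the error. We prove the upper bound, for every interaction strength and every temperature, for the half-filled Hubbard model on the chain, on the honeycomb lattice and on the $\pi$-flux lattice $\mathbb{Z}^d$. It holds for every causal trial self-energy with staggered particle-hole symmetry, whether self-consistent or not, and extends to multi-orbital models. We also show that the bound is not universal: it fails for a half-filled Hubbard model with complex hopping.
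\end{abstract}

\section{Introduction}

Dynamical mean-field theory \cite{MV,GK,GKKR} replaces a lattice of interacting fermions by one interacting site, placed in a Gaussian medium which is described by a local self-energy $\Sigma$. It was designed for the limit of infinite dimension, but it is applied to lattices of dimension one, two or three. When its equations have several solutions, as happens near a Mott transition, the one with the lowest grand potential is retained.

For Hartree--Fock theory, such a rule is justified by the Gibbs variational principle: every trial state gives an upper bound on the exact grand potential (see \cite{BLS}). The situation of DMFT is different. Its solutions are stationary points of explicit functionals \cite{Janis,GKKR,Pot03}, but these are not obtained by evaluating the grand potential of a trial state on the lattice. Whether such dynamical functionals bound the exact value is a basic question of the theory, discussed in \cite{Pot12}. Gutzwiller states with auxiliary orbitals \cite{Lanata} are true trial states, but their energy is evaluated by a formula which is itself an approximation in finite dimension. The mathematical study \cite{CKP} concerns the well-posedness of the equations. To our knowledge, no inequality between the DMFT grand potential and the exact one has been proved for the interacting Hubbard model on a lattice of finite dimension.

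In this paper, we show that the answer depends on the lattice. On reflection positive lattices at half filling, the DMFT functional is a genuine variational bound, for all admissible $\Sigma$. On general lattices, the bound is false. For the positive result, we realize $\Sigma$ by auxiliary orbitals, so that the medium is itself a lattice model. The interacting site is then a defect, and repeated reflections of this defect fill the lattice. We use Lieb's reflection positivity for fermions \cite{Lieb} (see also \cite{MN}) and the multiple reflection method of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}. Reflections of the honeycomb lattice were applied to the Hubbard model by Frank and Lieb \cite{FL}. Our contribution is to connect these tools with the DMFT functional, through a comparison formula which holds directly in infinite volume.

Section \ref{sec:model} describes the lattices and the Hamiltonians. Section \ref{sec:functional} introduces the functional and states the bound, which is proved in Section \ref{sec:reflection}. The counterexample is given in Section \ref{sec:counter}.

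\section{Presentation of the lattice model}
\label{sec:model}

Consider a locally finite family of hyperplanes of $\mathbb{R}^d$, called mirrors, which is invariant under the reflections in its members and cuts $\mathbb{R}^d$ into bounded chambers. We use the same letter for a mirror and for its reflection. The mirrors form finitely many parallel classes, and those of each class are equally spaced. The set of sites $\LL$ is the orbit of a point interior to a chamber. It contains one site per chamber. Two sites are joined by an edge if their chambers share a wall. Thus each edge crosses exactly one mirror $r$, and has the form $\{x,rx\}$. Sites are even or odd, and each reflection exchanges the two types. For a finite set $S\subset\LL$, we denote by $\partial S$ the number of edges with exactly one end in $S$.

The hopping $(t_{xy})$ is a real symmetric periodic matrix, nonzero exactly on the edges.

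\begin{defi}
\label{def:RP}
The lattice $(\LL,t)$ is reflection positive if, for each mirror $r$, the sites $u$ on one side of $r$ can be given signs $s_u=\pm1$ such that
\begin{equation}
\label{eq:signs}
t_{ru,rv}=-s_us_v\,t_{uv},\qquad s_u\,t_{u,ru}<0 .
\end{equation}
The first condition concerns the edges $\{u,v\}$ on that side, and the second one the edges crossing $r$.
\end{defi}

There are two main examples.
\begin{itemize}
\item \emph{The honeycomb lattice with constant hopping.} The chambers are the triangles of the triangular tiling. Take $s_u=\pm1$ according to the parity of $u$. The sites adjacent to a mirror on a given side all have the same parity, so that (\ref{eq:signs}) holds up to a global choice of sign.
\item \emph{The lattice $\mathbb{Z}^d$ with $t_{x,x+e_j}=(-1)^{x_1+\dots+x_{j-1}}\,t_0$.} This is the ordinary chain for $d=1$ and the $\pi$-flux lattice for $d\geq2$. For a mirror orthogonal to $e_m$, take $s_u=\pm(-1)^{u_1+\dots+u_m}$.
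\end{itemize}

Each site carries $q$ fermionic modes $c_{x\alpha}$, spin included, with hopping weights $w_\alpha\geq0$. A \emph{site Hamiltonian} $h$ is a Hermitian polynomial in the modes of one site which conserves the particle number. It includes the chemical potential. Let $\theta$ be the antilinear automorphism which exchanges $c_\alpha$ and $c_\alpha^\dagger$. We put $h_x=h$ at even sites and $h_x=\theta h$ at odd sites. For a finite set $\Lambda\subset\LL$, the Hamiltonian is
\begin{equation}
\label{eq:H}
H_\Lambda=\sum_{x,y\in\Lambda}\sum_{\alpha}t_{xy}w_\alpha\,c_{x\alpha}^\dagger c_{y\alpha}+\sum_{x\in\Lambda}h_x .
\end{equation}
The half-filled Hubbard model corresponds to $q=2$, $w_\uparrow=w_\downarrow=1$ and
\begin{equation}
\label{eq:hubbard}
h=\theta h=U\left(n_\uparrow-\tfrac12\right)\left(n_\downarrow-\tfrac12\right),\qquad U\in\mathbb{R}.
\end{equation}
The ionic Hubbard model and the symmetric Falicov--Kimball and periodic Anderson models also have the form (\ref{eq:H}).

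We fix $0<\beta<\infty$. The pressure is
\begin{equation}
\label{eq:pressure}
p(h)=\lim\frac{1}{|\Lambda|}\log\Tr\,e^{-\beta H_\Lambda}.
\end{equation}
This limit exists, with the same value, along every sequence such that $\partial\Lambda/|\Lambda|\to0$. This is the classical van Hove limit \cite{Ruelle}, obtained by cutting $\Lambda$ into large period cells. The grand potential per site is $-p(h)/\beta$.

\section{The DMFT functional and the variational bound}
\label{sec:functional}

A \emph{trial self-energy} is a $q\times q$ matrix function
\begin{equation}
\label{eq:causal}
\Sigma(z)=M+\int\frac{d\mu(E)}{z-E},
\end{equation}
where $M$ is Hermitian and $\mu$ is a finite positive matrix measure on $\mathbb{R}$. This is the usual causal form \cite{Lutt}, with the on-site energies included in $M$. We place $\Sigma(z)$ at the even sites and $-\Sigma(-z)$ at the odd sites, and we denote by $\widehat\Sigma(z)$ the resulting block diagonal operator. For the Hubbard model, this class contains the usual half-filled paramagnetic, antiferromagnetic and charge ordered forms of the self-energy.

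Let $T=t\otimes\mathrm{diag}(w_\alpha)$, and let $o$ be an even site. In what follows, $\omega$ runs over the frequencies $(2n+1)\pi/\beta$, $n\in\mathbb{Z}$, and $\Sigma$, $\widehat\Sigma$, $\Delta$, $G$ are evaluated at $i\omega$. The local Green function $G$, the hybridization $\Delta$ and the log-determinant per site $\ell$ are defined by
\begin{align}
G&=\big[(i\omega-\widehat\Sigma-T)^{-1}\big]_{oo}=(i\omega-\Sigma-\Delta)^{-1},\label{eq:G}\\
\ell(\omega)&=\lim\frac1{|\Lambda|}\log\big|\det(i\omega-\widehat\Sigma-T)_\Lambda\big| ,\label{eq:ell}
\end{align}
the limit being taken along boxes. By (\ref{eq:causal}), every compression of $i\omega-\widehat\Sigma-T$ has an inverse of norm at most $1/|\omega|$. The Schur complement formula thus gives $\|\Delta\|\leq\|T\|^2/|\omega|$.

Put $\Delta(\tau)=\beta^{-1}\sum_\omega e^{-i\omega\tau}\Delta(i\omega)$ and $c(\tau)=e^{\tau h}ce^{-\tau h}$. The partition function of the Anderson impurity is
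\begin{equation}
\label{eq:Zimp}
Z_{\rm imp}[\Delta]=\Tr\left[e^{-\beta h}\,\mathcal{T}\exp\left(-\int_0^\beta\!\!\int_0^\beta c^\dagger(\tau)\Delta(\tau-\tau')c(\tau')\,d\tau d\tau'\right)\right],
\end{equation}
where $\mathcal{T}$ is the fermionic time ordering. The operators $c_\alpha$ are bounded, so that the series defined by (\ref{eq:Zimp}) is an entire function of $\Delta\in L^1$. The DMFT functional is
\begin{equation}
\label{eq:P}
\cP[\Sigma]=\log Z_{\rm imp}[\Delta]+\sum_\omega\Big(\ell(\omega)-\log\big|\det(i\omega-\Sigma-\Delta)\big|\Big).
\end{equation}

The series in (\ref{eq:P}) converges absolutely. To see this, let $g=(i\omega-\widehat\Sigma)^{-1}$. The number $|\det g_{xx}|$ does not depend on $x$, because $\Sigma(-i\omega)=\Sigma(i\omega)^\dagger$. The general term is therefore
\[
\lim\frac1{|\Lambda|}\log\big|\det(1-Tg)_\Lambda\big|-\log\big|\det(1-\Delta g_{oo})\big| .
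\]
As $\Tr\,(Tg)_\Lambda=0$, both terms are $O(\omega^{-2})$, uniformly in $\Sigma$ and in $\Lambda$.

A trial self-energy is a \emph{DMFT solution} if the Green function of the impurity (\ref{eq:Zimp}) coincides with $G$. In this case, $-\cP[\Sigma]/\beta$ is the standard expression of the DMFT grand potential \cite{GKKR}. We now state our main result.

\begin{theo}
\label{theo:main}
Assume that $(\LL,t)$ is reflection positive. Then, for every site Hamiltonian $h$, every $\beta\in(0,\infty)$ and every trial self-energy $\Sigma$,
\begin{equation}
\label{eq:main}
p(h)\;\geq\;\cP[\Sigma].
\end{equation}
In particular, the grand potential of every DMFT solution of the above form is an upper bound on the exact grand potential.
\end{theo}

Among several such solutions, the one with the lowest grand potential is thus the closest to the exact value. Equality holds in (\ref{eq:main}) if $T=0$, and also if $h$ is quadratic and $\Sigma$ is its matrix.

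The proof uses a second site Hamiltonian $k$, staggered in the same way as $h$. For a finite set $S\subset\Lambda$, let $Z_\Lambda(S)$ be the partition function of the model having $h_x$ at the sites of $S$ and $k_x$ at the other sites. When $k$ is quadratic, we define
\begin{equation}
\label{eq:f}
f(S)=\lim_{\Lambda\uparrow\LL}\log\frac{Z_\Lambda(S)}{Z_\Lambda(\emptyset)} .
\end{equation}
This limit exists and does not depend on the exhausting sequence. Indeed, expand the ratio in powers of $V=\sum_{x\in S}(h_x-k_x)$. The $n$-th term is bounded by $(\beta\|V\|)^n/n!$. By Wick's theorem, it is expressed through matrix elements of continuous functions of the one-body operator of the medium, and this operator converges strongly.

Adding an operator $V$ to a Hamiltonian changes $\log Z$ by at most $\beta\|V\|$. Hence $f(\emptyset)=0$ and
\begin{equation}
\label{eq:lip}
|f(S)-f(S')|\leq C\,|S\triangle S'|,\qquad C=\beta\|h-k\| .
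\end{equation}
Removing the edges which leave $S$, in both partition functions of (\ref{eq:f}), gives in the same way
\begin{equation}
\label{eq:folner}
\frac{f(S)}{|S|}\longrightarrow p(h)-p(k)\qquad\text{when }\ \frac{\partial S}{|S|}\to0 .
\end{equation}
The following result shows that this limit is also a supremum.

\begin{theo}
\label{theo:sup}
Assume that $(\LL,t)$ is reflection positive and that $k$ is quadratic. Then
\begin{equation}
\label{eq:sup}
p(h)=p(k)+\sup_{S}\frac{f(S)}{|S|},
\end{equation}
where $S$ runs over the nonempty finite subsets of $\LL$.
\end{theo}

Every finite interacting cluster embedded in the medium therefore gives a bound, and these bounds converge to the exact pressure for large boxes. Theorem \ref{theo:main} will correspond to $S=\{o\}$. Note that the Peierls--Bogoliubov inequality gives $f(\{o\})\geq-\beta\langle h_o-k_o\rangle$, the expectation being taken in the medium. The one-site bound is thus at least as good as the Hartree--Fock bound obtained from the same medium.

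\section{The reflection argument}
\label{sec:reflection}

We first give the consequence of Lieb's lemma \cite{Lieb} which we need. We include its proof in order to fix the signs.

\begin{prop}
\label{prop:RP}
Let $r$ be a mirror, and let $S_-$, $S_+$ be the parts of a finite set $S$ on the two sides of $r$. Then $f(rS)=f(S)$ and
\begin{equation}
\label{eq:RP}
2f(S)\leq f(S_-\cup rS_-)+f(S_+\cup rS_+).
\end{equation}
\end{prop}
{\bf Proof.} Take $\Lambda=L\cup rL$, where $L$ lies on the side which carries the signs $s_u$, and let $S_-=S\cap L$. Let $\mathcal{F}$ be the Fock space of $L$. Its annihilation operators $a_{u\alpha}$ are real matrices in the occupation basis. Let $N$ be the particle number on $\mathcal{F}$, and $\Pi=(-1)^N$. We represent the canonical anticommutation relations of $\Lambda$ on $\mathcal{F}\otimes\mathcal{F}$ by
\[
c_{u\alpha}=a_{u\alpha}\otimes1,\qquad c_{ru,\alpha}=s_u\,\Pi\otimes a_{u\alpha}^\dagger\Pi .
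\]
The operator $\Gamma=(-1)^{N(N-1)/2}$ satisfies $\Gamma a^\dagger\Gamma=a^\dagger\Pi$, and commutes with the operators which conserve $N$. A number conserving polynomial in the modes of $rL$ therefore acts on the second factor only, and is obtained by the substitution $c_{ru,\alpha}\to s_ua_{u\alpha}^\dagger$.

The sites $u$ and $ru$ have opposite parities. The substitution thus maps $h_{ru}$ and $k_{ru}$ to the complex conjugates of the matrices $h_u$ and $k_u$. By the first condition in (\ref{eq:signs}), it maps the hopping inside $rL$ to the hopping inside $L$. Finally, an edge $\{u,ru\}$ and a mode $\alpha$ contribute
\[
s_ut_{u,ru}w_\alpha\,\big(A\otimes A+A^\dagger\otimes A^\dagger\big),\qquad A=a_{u\alpha}^\dagger\Pi .
\]
By the second condition in (\ref{eq:signs}), the Hamiltonian has the form
\[
X\otimes1+1\otimes\overline{Y}-\sum_j\kappa_j\,A_j\otimes A_j,\qquad\kappa_j\geq0 .
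\]
The matrices $A_j$ are real, and $X$, $Y$ are the Hamiltonians of $L$ associated with the sets $S_-$ and $rS_+$.

By the Trotter formula, $Z_\Lambda(S)$ is the limit of
\[
\Tr\left[\big(e^{-\beta X/n}\otimes e^{-\beta\overline Y/n}\big)\Big(1+\frac{\beta}{n}\sum_j\kappa_jA_j\otimes A_j\Big)\right]^n .
\]
After expansion, this is a sum $\sum_\gamma m_\gamma F_\gamma(X)\overline{F_\gamma(Y)}$ with $m_\gamma\geq0$. Here $F_\gamma(X)$ is the trace of a word in $e^{-\beta X/n}$ and the $A_j$. Exchanging $X$ and $Y$ conjugates the sum, so that $Z_\Lambda(rS)=Z_\Lambda(S)$. The Cauchy--Schwarz inequality gives
\[
Z_\Lambda(S)^2\leq Z_\Lambda(S_-\cup rS_-)\,Z_\Lambda(S_+\cup rS_+).
\]
We divide by $Z_\Lambda(\emptyset)^2$ and let $\Lambda$ increase to $\LL$. \hfill$\square$

\medskip
Fix now one class of parallel mirrors $(r_j)_{j\in\mathbb{Z}}$, numbered consecutively. Strip $j$ is the region between $r_{j-1}$ and $r_j$. If $a$ is a finite set of sites in strip $j$, we denote by $a^{[J]}$ its \emph{unfolding}. This is the union of $a$ and of its successive mirror images, in the strips $j,\dots,j+J-1$. It has $J|a|$ sites.

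\begin{prop}
\label{prop:strips}
Let $S$ be a finite set, and let $a_j$ be its part in strip $j$. When $J\to\infty$ along the powers of $2$,
\begin{equation}
\label{eq:strips}
f(S)\leq\frac1{2J}\sum_jf\big(a_j^{[2J]}\big)+O(1/J).
\end{equation}
The constant in the remainder may depend on $S$.
\end{prop}
{\bf Proof.} Let $u_j=\bigcup_{i\leq j}a_i$. Fix $j$, write $u=u_j$ and $a=a_{j+1}$, and put
\[
B_J=u\cup a^{[2J]}\cup r_{j+J}u,\qquad J\geq0 .
\]
Then $B_0=u_j\cup r_ju_j$ and $B_1=u_{j+1}\cup r_{j+1}u_{j+1}$.

We apply (\ref{eq:RP}) to $B_J$ and to the mirror $r_j$. The two parts of $B_J$ are $u$ and $v=a^{[2J]}\cup r_{j+J}u$. The translation $r_{j+J}r_j$ maps $v\cup r_jv$ onto $B_{2J}$. As $f$ is invariant under the reflections, we obtain
\[
2f(B_J)\leq f(B_0)+f(B_{2J}).
\]
Iterating this inequality and using (\ref{eq:lip}), we get, for $J$ a power of $2$,
\[
f(B_1)-f(B_0)\leq\frac{f(B_J)-f(B_0)}{J}\leq\frac{f\big(a^{[2J]}\big)+4C|S|}{J}.
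\]
Assume that $S$ lies in the strips $1,\dots,n$. Summing over $j=0,\dots,n-1$ gives
\[
f(S\cup r_nS)\leq\frac1J\sum_jf\big(a_j^{[2J]}\big)+\frac{4Cn|S|}{J}.
\]
Finally, (\ref{eq:RP}) at the mirror $r_n$ gives $2f(S)\leq f(S\cup r_nS)$. \hfill$\square$

\medskip
On the honeycomb lattice, an unfolding in one direction need not preserve the symmetries created by the previous ones. We therefore follow the size of the boundary instead of the symmetries of the set.

\medskip\noindent
{\bf Proof of Theorem \ref{theo:sup}.} For $\eta\geq0$, let
\[
\varphi(\eta)=\sup_S\frac{f(S)-\eta\,\partial S}{|S|}.
\]
This function is finite by (\ref{eq:lip}), and nonincreasing. It is continuous at $0$, because $\partial S/|S|$ is bounded. We claim that it is constant.

Let $m$ be the number of parallel classes of mirrors, and let $S$ be given. Every edge crosses exactly one mirror. There is thus a class whose mirrors are crossed by at least $\partial S/m$ of the edges leaving $S$. We use the strips of this class.

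Let $b_j$ be the number of edges leaving $S$ which have both ends in strip $j$. By the choice of the class,
\[
\sum_jb_j\leq(1-1/m)\,\partial S .
\]
Consider the boundary of $a_j^{[2J]}$. Each of its $2J$ strips contains exactly $b_j$ boundary edges. An edge joining two of these strips has the form $\{x,rx\}$, so that either both of its ends or none belong to the unfolding. The two extreme mirrors contribute $O(|a_j|)$ edges. Hence
\[
\partial a_j^{[2J]}=2Jb_j+O(|a_j|).
\]
The definition of $\varphi$ now gives
\[
\frac{1}{2J}f\big(a_j^{[2J]}\big)\leq\varphi(\eta)|a_j|+\eta b_j+O(1/J).
\]
We insert this bound in (\ref{eq:strips}) and let $J\to\infty$. We obtain
\[
f(S)-\eta(1-1/m)\,\partial S\leq\varphi(\eta)|S| .
\]
As $S$ is arbitrary, $\varphi(\eta(1-1/m))\leq\varphi(\eta)$. Iteration gives $\varphi(0)\leq\varphi(\eta)$, and the claim follows.

For each integer $n\geq1$, we can therefore find $S_n$ such that
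\[
\frac{f(S_n)-n\,\partial S_n}{|S_n|}\geq\varphi(0)-\frac1n .
\]
As $|f(S_n)|\leq C|S_n|$, this forces $\partial S_n/|S_n|\to0$. By (\ref{eq:folner}), $p(h)-p(k)\geq\varphi(0)$. The opposite inequality follows from (\ref{eq:folner}) applied to large boxes. \hfill$\square$

\medskip
It remains to recognize the functional (\ref{eq:P}) in the one-site term of (\ref{eq:sup}).

\medskip\noindent
{\bf Proof of Theorem \ref{theo:main}.} Assume first that $\mu$ has finite support. Then $\Sigma(z)=M+V(z-E)^{-1}V^\dagger$ for some finite matrices $V$ and $E=E^\dagger$. We add to each site $\dim E$ auxiliary modes $e$, with hopping weight zero, and we consider the site Hamiltonians
\[
k=c^\dagger Mc+c^\dagger Ve+e^\dagger V^\dagger c+e^\dagger Ee,\qquad\tilde h=h+e^\dagger Ee .
\]
The map $\theta$ changes the sign of the matrix of a quadratic Hamiltonian, up to an additive constant. Eliminating the auxiliary modes from the medium thus gives $\Sigma(z)$ at the even sites and $-\Sigma(-z)$ at the odd sites.

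Let $Z_e$ and $Z_k$ be the partition functions of $e^\dagger Ee$ and of $k$ on one isolated site. They are unchanged by $\theta$. In the model $\tilde h$ the auxiliary modes are decoupled, so that
\begin{equation}
\label{eq:one}
p(\tilde h)=p(h)+\log Z_e .
\end{equation}

We recall that $1+e^{-\beta\epsilon}=2e^{-\beta\epsilon/2}\prod_\omega|1-\epsilon/(i\omega)|$. For Hermitian matrices $K$, $K'$ with the same size and the same trace, it follows that
\begin{equation}
\label{eq:matsu}
\frac{\det(1+e^{-\beta K})}{\det(1+e^{-\beta K'})}=\prod_\omega\left|\frac{\det(i\omega-K)}{\det(i\omega-K')}\right| .
\end{equation}
We first use (\ref{eq:matsu}) to compare the medium with the medium without hopping. After elimination of the auxiliary modes, this gives
\begin{equation}
\label{eq:two}
p(k)=\log Z_k+\sum_\omega\Big(\ell(\omega)-\log|\det(i\omega-\Sigma)|\Big).
\end{equation}
The limit in $\Lambda$ passes through the series by the uniform $O(\omega^{-2})$ bound.

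Next, let $Z_{\rm cav}$ be the partition function of the medium on $\Lambda\setminus\{o\}$, and let $\Delta_\Lambda$ be the hybridization (\ref{eq:G}) computed in $\Lambda$. We compare the medium with the medium in which the edges at $o$ are removed. Formula (\ref{eq:matsu}) gives
\[
Z_\Lambda(\emptyset)=Z_{\rm cav}\,Z_k\prod_\omega\left|\frac{\det(i\omega-\Sigma-\Delta_\Lambda)}{\det(i\omega-\Sigma)}\right| .
\]
When the site $o$ carries $\tilde h$, all the other modes are free. Tracing them out by Wick's theorem gives
\[
Z_\Lambda(\{o\})=Z_{\rm cav}\,Z_e\,Z_{\rm imp}[\Delta_\Lambda].
\]
As $\Lambda\uparrow\LL$, $\Delta_\Lambda(i\omega)$ converges to $\Delta(i\omega)$ and remains bounded by $\|T\|^2/|\omega|$. The convergence thus holds in $L^2$, hence in $L^1$, in the variable $\tau$. Consequently, for the pair $(\tilde h,k)$,
\begin{equation}
\label{eq:three}
f(\{o\})=\log\frac{Z_e\,Z_{\rm imp}[\Delta]}{Z_k}-\sum_\omega\log\left|\frac{\det(i\omega-\Sigma-\Delta)}{\det(i\omega-\Sigma)}\right| .
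\end{equation}
Adding (\ref{eq:two}) and (\ref{eq:three}), we find
\begin{equation}
\label{eq:identity}
p(k)+f(\{o\})=\cP[\Sigma]+\log Z_e .
\end{equation}
Theorem \ref{theo:sup} gives $p(\tilde h)\geq p(k)+f(\{o\})$. In view of (\ref{eq:one}), this is (\ref{eq:main}).

A general measure $\mu$ is a weak limit of finitely supported measures. Along such a sequence, $\Sigma(i\omega)$, $\Delta(i\omega)$ and $\ell(\omega)$ converge for each $\omega$. The uniform bounds of Section \ref{sec:functional} then imply the convergence of $Z_{\rm imp}[\Delta]$ and of the series in (\ref{eq:P}). The inequality passes to the limit. \hfill$\square$

\section{A Hubbard model for which the bound fails}
\label{sec:counter}

We now show that some assumption on the hopping is necessary. We take four sites $x=0,1,2,3$, or equivalently a lattice made of disjoint copies of them. The interaction is (\ref{eq:hubbard}), and both spins have the hopping
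\begin{equation}
\label{eq:tetra}
t_{xy}=\frac i2\left[\sin\frac{\pi(x-y)}4+\lambda\sin\frac{3\pi(x-y)}4\right].
\end{equation}
Its eigenvectors are $e^{i\xi x}/2$, with eigenvalues $\epsilon_\xi=\pm1$ for $\xi=\pm\pi/4$ and $\epsilon_\xi=\pm\lambda$ for $\xi=\pm3\pi/4$. The four sites are equivalent up to a gauge transformation. As $t$ is purely imaginary, the model is particle-hole symmetric and half filled.

We define $\cP[\Sigma]$ by (\ref{eq:P}), with the same scalar $\Sigma$ at all sites and for both spins. We consider the class
\begin{equation}
\label{eq:class}
\Sigma(z)=\int\frac{d\mu(E)}{z-E},\qquad\mu(\mathbb{R})\leq\frac{U^2}4 .
\end{equation}
By the standard sum rule $\Sigma(z)\sim U^2/(4z)$, it contains all the paramagnetic half-filled DMFT solutions.

\begin{prop}
\label{prop:counter}
Let $\beta=2$, and let $\lambda$ be large enough. For all sufficiently small $U\neq0$, every $\Sigma$ in the class (\ref{eq:class}) satisfies $\cP[\Sigma]>p(h)$.
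\end{prop}
{\bf Proof.} We fix $\lambda$ and write $p_U$, $\cP_U$. For $0<\tau<\beta$, let
\[
u_\xi(\tau)=\frac{e^{-(\tau-\beta/2)\epsilon_\xi}}{2\cosh(\beta\epsilon_\xi/2)},\qquad g_j(\tau)=\frac14\sum_\xi e^{i\xi j}u_\xi(\tau).
\]
At $U=0$, both $\langle c_x(\tau)c_y^\dagger\rangle$ and $\langle c_x^\dagger(\tau)c_y\rangle$ are equal to $g_{x-y}(\tau)$, and $\langle n_{x\sigma}\rangle=1/2$. Moreover, $g_{j+4}=-g_j$. Second order perturbation theory gives
\[
p_U=p_0+\frac{\beta U^2}2\sum_{j=0}^3\int_0^\beta g_j^4\,d\tau+O(U^3).
\]
By the computation leading to (\ref{eq:identity}), $\cP_U[0]-p_0$ is the change of $\log Z$ when a single site interacts. Its expansion contains only the term $j=0$. Hence
\begin{equation}
\label{eq:gap}
p_U-\cP_U[0]=\frac{\beta U^2}2\,I+O(U^3),\qquad I=\sum_{j=1}^3\int_0^\beta g_j^4\,d\tau .
\end{equation}
When $\lambda\to\infty$, the functions $u_{\pm3\pi/4}$ remain bounded by $1$ and tend to $0$. Put $\sigma=\tau-\beta/2$. An expansion of the fourth powers gives
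\[
\sum_{j=1}^3\big(e^{i\pi j/4-\sigma}+e^{-i\pi j/4+\sigma}\big)^4=18-8\cosh2\sigma-2\cosh4\sigma .
\]
Therefore
\[
\lim_{\lambda\to\infty}I=\frac{18\beta-8\sinh\beta-\sinh2\beta}{\big(8\cosh(\beta/2)\big)^4},
\]
which is negative for $\beta=2$. We fix $\lambda$ such that $I<0$.

It remains to check that $\cP_U[\Sigma]=\cP_U[0]+O(U^3)$, uniformly in the class (\ref{eq:class}). Let $\Delta_0$, $G_0$, $\ell_0$ correspond to $\Sigma=0$. We have $|\Sigma|\leq U^2/(4|\omega|)$, and the resolvent identity gives $\Delta-\Delta_0=O(|\Sigma|/\omega^2)$. In particular, $\|\Delta-\Delta_0\|_{L^1}=O(U^2)$.

The difference $\cP_U[\Sigma]-\cP_0[\Sigma]$ is the logarithm of the ratio of the impurity partition functions with couplings $U$ and $0$. It is analytic in $(U,\Delta)$ near $(0,\Delta_0)$, and vanishes for $U=0$. Replacing $\Delta$ by $\Delta_0$ thus changes it by $O(U^3)$.

For $U=0$, we have $Z_{\rm imp}[\Delta]=4\prod_\omega|1-\Delta/(i\omega)|^2$, so that
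\[
\cP_0[\Sigma]-\cP_0[0]=\sum_\omega\left(\ell(\omega)-\ell_0(\omega)-2\log\left|1-\frac{\Sigma}{i\omega-\Delta}\right|\right).
\]
Both $\ell-\ell_0$ and $2\log|1-\Sigma/(i\omega-\Delta)|$ are equal to $-2\,\mathrm{Re}(G_0\Sigma)+O(|\Sigma|^2/\omega^2)$. The sum is thus $O(U^4)$. The result now follows from (\ref{eq:gap}). \hfill$\square$

\section{Conclusion}

We proved that the DMFT functional, with the impurity problem solved exactly, is an upper bound on the grand potential of reflection positive lattice fermions. This includes the half-filled Hubbard model on the chain, the honeycomb lattice and the $\pi$-flux lattices, at all couplings and temperatures. The bound is the one-site case of an exact supremum formula for the pressure. We also showed that it cannot hold for every hopping matrix. Our results do not decide whether it holds on the square and cubic lattices without flux, or away from half filling.

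\begin{thebibliography}{99}
\bibitem{MV} W. Metzner and D. Vollhardt, ``Correlated lattice fermions in $d=\infty$ dimensions,'' \emph{Phys. Rev. Lett.} 62, 324, 1989.
\bibitem{GK} A. Georges and G. Kotliar, ``Hubbard model in infinite dimensions,'' \emph{Phys. Rev. B} 45, 6479, 1992.
\bibitem{GKKR} A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, ``Dynamical mean-field theory of strongly correlated fermion systems and the limit of infinite dimensions,'' \emph{Rev. Mod. Phys.} 68, 13, 1996.
\bibitem{BLS} V. Bach, E. H. Lieb and J. P. Solovej, ``Generalized Hartree--Fock theory and the Hubbard model,'' \emph{J. Stat. Phys.} 76, 3, 1994.
\bibitem{Janis} V. Jani\v{s}, ``A new construction of thermodynamic mean-field theories of itinerant fermions: application to the Falicov--Kimball model,'' \emph{Z. Phys. B} 83, 227, 1991.
\bibitem{Pot03} M. Potthoff, ``Self-energy-functional approach to systems of correlated electrons,'' \emph{Eur. Phys. J. B} 32, 429, 2003.
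\bibitem{Pot12} M. Potthoff, ``Self-energy-functional theory,'' in \emph{Strongly Correlated Systems: Theoretical Methods}, Springer, 2012.
\bibitem{Lanata} N. Lanat\`a, T.-H. Lee, Y.-X. Yao and V. Dobrosavljevi\'c, ``Emergent Bloch excitations in Mott matter,'' \emph{Phys. Rev. B} 96, 195126, 2017.
\bibitem{CKP} E. Canc\`es, A. Kirsch and S. Perrin-Roussel, ``A mathematical analysis of IPT-DMFT,'' preprint, 2024.
\bibitem{Lieb} E. H. Lieb, ``Flux phase of the half-filled band,'' \emph{Phys. Rev. Lett.} 73, 2158, 1994.
\bibitem{MN} N. Macris and B. Nachtergaele, ``On the flux phase conjecture at half-filling: an improved proof,'' \emph{J. Stat. Phys.} 85, 745, 1996.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, ``Phase transitions and reflection positivity I,'' \emph{Commun. Math. Phys.} 62, 1, 1978.
\bibitem{FL} R. L. Frank and E. H. Lieb, ``Possible lattice distortions in the Hubbard model for graphene,'' \emph{Phys. Rev. Lett.} 107, 066801, 2011.
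\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.
\bibitem{Lutt} J. M. Luttinger, ``Analytic properties of single-particle propagators for many-fermion systems,'' \emph{Phys. Rev.} 121, 942, 1961.
\end{thebibliography}

\end{document}
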